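\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cword}{\mathbf{c}}
\newcommand{\wword}{\mathbf{w}}
\newcommand{\wo}{w_\circ}
\newcommand{\Sc}{\mathsf{S}_c}
\DeclareMathOperator{\dist}{dist}

\title{Counting $c$-singletons by distances between Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labb\'e and Lange counted the $c$-singletons of a finite Coxeter group and determined the Coxeter elements~$c$ with the most and the fewest singletons. We give a short proof of both theorems. The number of $c$-singletons is a constant minus the sum of the distances from~$c$ to all Coxeter elements, where distance is measured by the range of a difference of height functions. The upper bound is then the triangle inequality, and the lower bound follows from one count that treats types~$D$ and~$E$ together.
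\end{abstract}

\maketitle

\section{Introduction}

The $c$-singletons of a finite Coxeter group occur both in the theory of voting and in the geometry of polytopes. We recall the two settings before turning to their enumeration.

\medskip
A set of linear orders is an \emph{acyclic domain}, or \emph{Condorcet domain}, if majority voting never produces a cycle when all ballots are taken from it. Fishburn's alternating scheme~\cite{Fi} gives large domains of this kind. Galambos and Reiner~\cite{GR} described them by a commutation class of reduced words for the longest permutation and computed their size. They are not the largest acyclic domains in general, see~\cite{DKK} and, for recent lower bounds,~\cite{KMRZ}. Gao and Peng~\cite{GP} have extended the theory of Condorcet domains to all finite Coxeter groups.

\medskip
A Coxeter element~$c$ of a finite Coxeter group determines one of Reading's Cambrian lattices~\cite{Re}. It also determines a generalized associahedron, which Hohlweg, Lange and Thomas~\cite{HLT} obtained from the permutahedron by removing facet inequalities. The vertices shared by the two polytopes are the $c$-singletons; see~\cite{BCGP} for more recent work on them. Labb\'e and Lange~\cite{LL} call the set of $c$-singletons a \emph{Cambrian acyclic domain}. Fishburn's domain is the case of a bipartite Coxeter element of type~$A$.

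\medskip
The two main theorems of~\cite{LL} give a formula for the number~$\Sc$ of $c$-singletons \cite[Section~3.6]{LL} and characterize its maximizers and minimizers \cite[Section~5.2]{LL}. The formula is proved there by drawing a graph on a cylinder, analysing its cut paths and their crossings, and double counting. The maximizers are found by repeatedly folding a cut function, with an injection between families of crossing functions at each step. The minimizers require an induction starting from~$D_4$, a case analysis in~$E_6$, extensions to $E_7$ and~$E_8$, and a comparison of explicit formulae. We know of no other proof of these theorems.

We deduce both from the identity
\[
  \Sc=2^{n-2}(h+2)-\sum_{c'}\|f_c-f_{c'}\|
\]
of Theorem~\ref{thm:distance}. Here $n$ is the rank, $h$ is the Coxeter number, $c'$ runs over the Coxeter elements, $f_c$ is the height function of~$c$ on the Coxeter graph, and $\|u\|=\frac12(\max u-\min u)$. The identity is proved by counting the translates of one function that fit between two others. From it we obtain
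\begin{compactitem}
  \item Theorem~\ref{thm:formula}, the formula of Labb\'e and Lange, by reading $f_c-f_{c'}$ one vertex at a time;
  \item Theorem~\ref{thm:bounds}, their characterization of the extremal Coxeter elements, by two direct inequalities that involve no induction and no comparison of candidates.
\end{compactitem}

\medskip
Several ingredients are not new. Height functions are standard in the study of Auslander--Reiten quivers, see for example~\cite{KT}, and up to normalization they are the cut functions of~\cite{LL}. Proposition~\ref{prop:singletons} is the usual correspondence between prefixes of a word and order ideals of its heap~\cite{Vi,St}, also used in~\cite{GR,LL}, written in these coordinates. The symmetry given by conjugation with the longest element is already exploited in the double count of~\cite{LL}. Our contribution is the distance formula and its use for the bounds. No result of~\cite{LL} is assumed. Beyond standard facts, we use only the identity~\eqref{eq:CLS} of Ceballos, Labb\'e and Stump, which is an input to~\cite{LL} as well.

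\medskip
Section~\ref{sec:height} encodes $c$-singletons by height functions. Section~\ref{sec:enumeration} proves the counting formulae and translates them into the language of cut paths. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:bounds} proves the bounds. For background on Coxeter groups, including the classification, see~\cite{Hu}.

\section{Height functions and $c$-singletons}\label{sec:height}

Let $(W,S)$ be an irreducible finite Coxeter system of rank~$n$ with Coxeter number~$h$. Its longest element~$\wo$ has length $nh/2$. In rank one there is a single Coxeter element and it has two singletons, so we assume $n\ge2$. The Coxeter graph $\Gamma=(S,E)$ is a tree, and $\psi(s)=\wo s\wo$ is an automorphism of~$\Gamma$ with $\psi^2=\mathrm{id}$.

A \emph{Coxeter element}~$c$ is a product of all generators in some order. Directing an edge $s\to t$ when $s$ precedes~$t$ gives an orientation~$\Gamma_c$, and $c\mapsto\Gamma_c$ is a bijection onto the $2^{n-1}$ orientations of~$\Gamma$~\cite{Sh}. We call $c$ \emph{bipartite} if every vertex of~$\Gamma_c$ is a source or a sink.

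\subsection{Height functions}

\begin{definition}[Height function]
A \emph{height function} on a tree is a real function~$g$ on its vertices with $|g(s)-g(t)|=1$ for every edge $\{s,t\}$. Let $\HH$ be the set of height functions on~$\Gamma$ with $\sum_{s\in S}g(s)=0$.
\end{definition}

Since $\Gamma$ is a tree, there is exactly one $f_c\in\HH$ that increases along every edge of~$\Gamma_c$. Thus $|\HH|=2^{n-1}$. The maps $g\mapsto-g$ and $g\mapsto g\circ\psi$ permute~$\HH$. For $u\colon S\to\R$ we put
\[
  \|u\|=\tfrac12(\max u-\min u).
\]
This is a seminorm, and it does not change when a constant is added to~$u$. We say that $u$ is \emph{even} if all its values are even integers. From now on we fix~$c$ and write $f=f_c$.

\subsection{The sorting word of the longest element}

Let $\cword$ be a reduced word for~$c$. The \emph{sorting word}~$\wword$ is the subword of $\cword\cword\cword\cdots$ that is a reduced word for~$\wo$ and has the lexicographically first sequence of positions. Write $\sim$ for equality of words up to exchanges of consecutive distinct commuting letters. As in \cite[Theorem~2.2]{HLT} and~\cite{LL}, a \emph{$c$-singleton} is an element of~$W$ represented by a prefix of some word $\wword'\sim\wword$. By \cite[Remark~7.6]{CLS},
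\begin{equation}\label{eq:CLS}
  \wword\,\psi(\wword)\sim\cword^h,
\end{equation}
where $\psi$ acts letter by letter. Let $m(s)\ge1$ be the number of occurrences of~$s$ in~$\wword$, and put $f^*=f+2m$. Parts i) and~ii) of the next lemma are a form of \cite[Theorem~7.2]{CLS}.

\begin{lemma}\label{lem:word}\hfill
\begin{compactenum}[i)]
  \item For each edge $s\to t$ of~$\Gamma_c$, the letters $s$ and~$t$ alternate in~$\wword$, starting with~$s$.
  \item We have $f^*=f\circ\psi+h$.
  \item For every height function~$g$ and all $s,t\in S$, we have $0<(f^*-g)(s)-(f-g)(t)<2h$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $s\to t$. By~\eqref{eq:CLS}, the letters $s$ and~$t$ of $\wword\psi(\wword)$ form the word $(st)^h$, which gives~i). If $\psi(s)\to\psi(t)$, then by~i) the first of these letters in $\psi(\wword)$ is~$s$, so $m(s)=m(t)$. Otherwise it is~$t$, and $m(s)=m(t)+1$. In both cases $f^*(t)-f^*(s)=f(\psi(t))-f(\psi(s))$. Hence $f^*-f\circ\psi$ is constant. Its sum over~$S$ is $2\ell(\wo)=nh$, which gives~ii).

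The expression in~iii) equals $h+\bigl(f(\psi(s))-f(t)\bigr)+\bigl(g(t)-g(s)\bigr)$. So it suffices that
\[
  \dist(\psi(s),t)+\dist(t,s)<h
\]
in~$\Gamma$. In type~$A_n$, the left side has the form $|n+1-i-j|+|i-j|$ with $1\le i,j\le n$, which is at most $n-1=h-2$. In every other type, the table of Coxeter numbers shows that $h$ exceeds twice the diameter of~$\Gamma$.
\end{proof}

\begin{proposition}\label{prop:singletons}
The $c$-singletons are in bijection with the height functions~$g$ on~$\Gamma$ such that $f\le g\le f^*$ and $g-f$ is even.
\end{proposition}

\begin{proof}
Commutations produce exactly those rearrangements of a word that preserve the relative order of any two letters that are equal or adjacent in~$\Gamma$. A prefix of a word $\wword'\sim\wword$ therefore consists of the first $k(s)$ occurrences of each~$s$, for an integer function $0\le k\le m$. Given such a~$k$, these letters can be moved to the front if and only if, for each edge $s\to t$, they include an initial segment of the subword $stst\cdots$ and no other letter of it. This says that $k(s)-k(t)\in\{0,1\}$ for each edge $s\to t$, or equivalently that $g=f+2k$ is a height function.

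Two prefixes with the same~$k$ differ by commutations, so they represent the same element. For the converse, attach to the $j$th letter of a reduced word $\sigma_1\sigma_2\cdots$ the reflection $\sigma_1\cdots\sigma_j\cdots\sigma_1$. Distinct letters carry distinct reflections, and each letter keeps its reflection under commutations. The reflections in a prefix form the inversion set of the element it represents. Hence this element determines~$k$.
\end{proof}

\section{Enumeration of $c$-singletons}\label{sec:enumeration}

\subsection{The distance formula}

\begin{theorem}\label{thm:distance}
For every Coxeter element~$c$,
\[
  \Sc=2^{n-2}(h+2)-\sum_{g\in\HH}\|f_c-g\|.
\]
\end{theorem}

\begin{proof}
Every height function is uniquely of the form $g+a$ with $g\in\HH$ and $a\in\R$. Fix~$g$. Along an edge, $f-g$ changes by $0$ or~$\pm2$. So all values of $f-g$ and of $f^*-g$ lie in one class modulo~$2$. The function $g+a$ is counted in Proposition~\ref{prop:singletons} if and only if $a$ lies in this class and
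\[
  \max(f-g)\le a\le\min(f^*-g).
\]
This interval is nonempty by Lemma~\ref{lem:word}~iii). By Lemma~\ref{lem:word}~ii), the number of choices for~$a$ is therefore
\[
  1+\tfrac12\bigl(h+\min(f\circ\psi-g)-\max(f-g)\bigr).
\]
Now sum over $g\in\HH$. The substitution $g\mapsto g\circ\psi$ shows that $\sum_g\min(f\circ\psi-g)=\sum_g\min(f-g)$, and the formula follows.
\end{proof}

\subsection{The formula of Labb\'e and Lange}

Number the generators $v_1,\dots,v_n$ in any way such that each set $V_j=\{v_1,\dots,v_j\}$ spans a subtree of~$\Gamma$. For $j\ge2$, let $p_j$ be the unique neighbour of~$v_j$ in~$V_{j-1}$.

\begin{definition}[The numbers $I_i$]\label{def:I}
For $0\le i\le n-2$, put $\varepsilon_i=f(v_{i+2})-f(p_{i+2})\in\{\pm1\}$. Let $I_i$ be the number of height functions~$g$ on the subtree~$V_{i+1}$ with
\[
  g(p_{i+2})=f(p_{i+2})\qquad\text{and}\qquad\varepsilon_i(g-f)\ge0\ \text{ on }V_{i+1}.
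\]
\end{definition}

\begin{theorem}[{\cite[Section~3.6]{LL}}]\label{thm:formula}
For every Coxeter element~$c$,
\[
  \Sc=2^{n-2}(h+1)-\sum_{i=1}^{n-2}2^{n-2-i}I_i .
\]
\end{theorem}

\begin{proof}
Let $g\in\HH$. The values of $g-f$ on any subtree form an arithmetic progression with difference~$2$. Hence $\|f-g\|$ is the number of $i\in\{0,\dots,n-2\}$ for which the value at~$v_{i+2}$ is \emph{new}, that is, not taken on~$V_{i+1}$.

Fix~$i$ and translate~$g$ so that $g(p_{i+2})=f(p_{i+2})$. The value of $g-f$ at~$v_{i+2}$ is then $0$ or~$-2\varepsilon_i$. It is new if and only if it is $-2\varepsilon_i$ and $\varepsilon_i(g-f)\ge0$ on~$V_{i+1}$. This leaves $I_i$ choices on~$V_{i+1}$, one at~$v_{i+2}$, and two at each later vertex. So
\[
  \sum_{g\in\HH}\|f-g\|=\sum_{i=0}^{n-2}2^{n-2-i}I_i .
\]
Since $I_0=1$, Theorem~\ref{thm:distance} gives the result.
\end{proof}

\subsection{Translation to cut paths}\label{ssec:translation}

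In~\cite{LL}, the formula is stated with numbers $I(T_i^c)$ in place of~$I_i$. We recall their definition in coordinates and check that they are the same numbers. Nothing else depends on this subsection.

Place the $j$th occurrence of~$s$ in~$\cword^h$ at $(s,f(s)+2j-1)$, with the second coordinate taken modulo~$2h$. The \emph{$2$-cover} has these vertices, and edges $(s,x)\to(t,x+1)$ for $s,t$ adjacent in~$\Gamma$. The letters of $\wword$ and of~$\psi(\wword)$ induce its two \emph{halves}
\[
  \CC^+\colon\ f(s)<x<f^*(s)\qquad\text{and}\qquad\CC^-\colon\ f^*(s)-2h<x<f(s).
\]
A \emph{cut path} is a set of edges with exactly one edge in each directed cycle, where cycles are understood to go once around the cylinder, that is, to have length~$2h$. For a height function~$g$ with $g-f$ even, let $\kappa(g)$ consist of the edges joining $(t,g(s))$ and $(s,g(t))$ for $\{s,t\}\in E$.

\begin{lemma}
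The cut paths are the sets $\kappa(g)$.
\end{lemma}

\begin{proof}
Along a cycle, the odd number $x-g(s)$ increases by $2h$ in steps of $0$ or~$2$. It passes from $-1$ to~$1$ modulo~$2h$ exactly on the edges of~$\kappa(g)$. So $\kappa(g)$ is a cut path.

Conversely, the edges over $\{s,t\}\in E$ form a cycle. A cut path contains one of them, say the one joining $(t,x_{st})$ and $(s,x_{ts})$. If $u$ is another neighbour of~$s$, rerouting this cycle through $(u,x_{st})$ instead of $(t,x_{st})$ shows that $x_{su}=x_{st}$. So $g(s)=x_{st}$ is well defined modulo~$2h$. It lifts to the required height function because $\Gamma$ is a tree.
\end{proof}

The numbering of~$S$ that matches~\cite{LL} is the following. If $\Gamma$ is a path, number along it. Otherwise, number along a longest path, starting at the end of a longest arm, and insert the one remaining vertex directly after the branch vertex. The edges $e_i=\{p_{i+1},v_{i+1}\}$ and $e_{i+1}$ of~$\Gamma$ then share the vertex $p=p_{i+2}$.

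The $i$th \emph{tile} of~$\kappa(g)$ is the quadrangle bounded by the directed paths of length two from $(p,g(p)-1)$ to $(p,g(p)+1)$ over $e_i$ and over~$e_{i+1}$. The \emph{initial segment} up to this tile consists of the edges of~$\kappa(g)$ over $e_1,\dots,e_i$. Let $T_i^c$ be the $i$th tile of the \emph{primary} cut path~$\kappa(f)$. One of its two edges over~$e_{i+1}$ is not in~$\kappa(f)$, and $\mathsf{out}(T_i^c)$ is the half containing that edge. Thus $\mathsf{out}(T_i^c)$ is $\CC^-$ if $\varepsilon_i=1$ and $\CC^+$ if $\varepsilon_i=-1$. Finally, $I(T_i^c)$ counts the initial segments of cut paths up to~$T_i^c$ that have no edge in $\mathsf{out}(T_i^c)$.

\begin{lemma}
For this numbering, $I(T_i^c)=I_i$ for $1\le i\le n-2$.
\end{lemma}

\begin{proof}
The cut paths with tile~$T_i^c$ are the $\kappa(g)$ with $g(p)=f(p)$, and their initial segments correspond bijectively to the restrictions of these~$g$ to~$V_{i+1}$. Lemma~\ref{lem:word}~iii) with $t=p$ gives $f^*-2h<g<f^*$. Hence the edge of $\kappa(g)$ over $\{s,t\}$ lies in~$\CC^-$ exactly when $g<f$ at $s$ or~$t$, and in~$\CC^+$ exactly when $g>f$ at $s$ or~$t$. So the initial segment avoids $\mathsf{out}(T_i^c)$ if and only if $\varepsilon_i(g-f)\ge0$ on~$V_{i+1}$.
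\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Type $D_4$]
Here $2^{n-2}(h+2)=32$. If $c$ is bipartite, the eight distances in Theorem~\ref{thm:distance} are $0,1,1,1,1,1,1,1$, and $\Sc=25$. Otherwise they are $0,1,1,1,1,2,2,2$, and $\Sc=22$.
\end{example}

\begin{example}[Fishburn's alternating scheme]
Let $\Gamma$ be a path, numbered from one end, and let $c$ be bipartite. Read backwards from~$v_{i+1}$, the functions $\varepsilon_i(g-f(v_{i+1}))$ with $g$ as in Definition~\ref{def:I} are the nonnegative walks that start at~$0$ and take $i$ steps~$\pm1$. There are $\binom{i}{\lfloor i/2\rfloor}$ of these, so
\[
  \Sc=2^{n-2}(h+1)-\sum_{i=1}^{n-2}2^{n-2-i}\binom{i}{\lfloor i/2\rfloor}.
\]
In types $A_2,\dots,A_5$ this gives $4,9,20,45$, the sizes of Fishburn's domains on three to six candidates.
\end{example}

\section{Upper and lower bounds}\label{sec:bounds}

This section uses only the distance formula of Theorem~\ref{thm:distance}.

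\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\Sc\le2^{n-2}(h+2)-\sum_{g\in\HH}\|g\|$, with equality if and only if $c$ is bipartite.
\end{proposition}

\begin{proof}
Since $\HH=-\HH$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
  2\sum_{g\in\HH}\|f-g\|=\sum_{g\in\HH}\bigl(\|g-f\|+\|g+f\|\bigr)\ge\sum_{g\in\HH}2\|g\|,
\end{equation}
which is the bound.

Let $c$ be bipartite, and let $g\in\HH$ attain its maximum at~$s$. If $\dist(s,t)$ is even, then $f(s)=f(t)$. If it is odd, then $|f(s)-f(t)|=1\le g(s)-g(t)$. So $g-f$ and $g+f$ also attain their maxima at~$s$, and these maxima add up to $2\max g$. The same holds for minima. Hence \eqref{eq:triangle} is an equality term by term.

If $c$ is not bipartite, then $\Gamma_c$ contains a directed path with two edges, so $\|f\|\ge1$. The height function~$g$ of a bipartite element then satisfies $\|g-f\|+\|g+f\|\ge2\|f\|>1=2\|g\|$, and \eqref{eq:triangle} is strict.
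\end{proof}

\subsection{The lower bound}

For $X\subseteq E$, let $g_X\in\HH$ belong to the orientation obtained from~$\Gamma_c$ by reversing the edges in~$X$. The function $\frac12(f-g_X)$ increases by~$1$ along each edge of~$X$, directed as in~$\Gamma_c$, and is constant along the other edges. Therefore $\|f-g_X\|$ is the maximum, over all paths in~$\Gamma$ from one vertex to another, of
\[
  \#\{\text{edges of $X$ traversed forwards}\}-\#\{\text{edges of $X$ traversed backwards}\}.
\]

\begin{definition}[Aligned sets and clashes]
A set $X\subseteq E$ is \emph{aligned} if some path in~$\Gamma$ traverses all edges of~$X$ forwards; it may traverse other edges in either direction. Two edges \emph{clash} if they form a set that is not aligned.
\end{definition}

Thus $\delta(X)=|X|-\|f-g_X\|$ is a nonnegative integer that vanishes exactly when $X$ is aligned. In particular, $\delta(X)\ge1$ if $X$ contains a clashing pair. Since $\sum_X|X|=(n-1)2^{n-2}$, Theorem~\ref{thm:distance} becomes
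\begin{equation}\label{eq:defect}
  \Sc=2^{n-2}(h-n+3)+\sum_{X\subseteq E}\delta(X).
\end{equation}

If $\Gamma$ is not a path, its edges form three \emph{arms} $A$, $B$ and~$\{e\}$ at the branch vertex, with $|A|\ge|B|=q$. Here $q=1$ in type~$D$ and $q=2$ in type~$E$. The \emph{sign} of an edge of~$\Gamma_c$ is $+$ if it points away from the branch vertex, and $-$ otherwise. We say that an arm is \emph{opposed} if all its edges have one sign and all edges outside it have the other sign.

\begin{proposition}\label{prop:lower}\hfill
\begin{compactenum}[i)]
  \item If $\Gamma$ is a path, then $\Sc\ge2^{n-2}(h-n+3)$, with equality if and only if $\Gamma_c$ is a directed path.
  \item Otherwise $\Sc\ge2^{n-2}(h-n+4-2^{-q})$, with equality if and only if some longest arm is opposed.
\end{compactenum}
\end{proposition}

\begin{proof}
i) This follows from~\eqref{eq:defect}, because all subsets of~$E$ are aligned exactly when $E$ is.

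ii) Two edges of the same arm clash if and only if their signs differ. Two edges of different arms clash if and only if their signs agree. One of the arms $A$ and~$B$, call it~$R$, has the property that each of its edges clashes with an edge outside it. Indeed, otherwise some $a\in A$, some $b\in B$ and~$e$ would have pairwise different signs.

Let $Y\subseteq R$ be nonempty, and choose an edge outside~$R$ that clashes with an edge of~$Y$. Half of the sets~$X$ with $X\cap R=Y$ contain the chosen edge, and these have $\delta(X)\ge1$. As $2^{n-1}(1-2^{-|R|})$ subsets of~$E$ meet~$R$, we obtain
\begin{equation}\label{eq:half}
  \sum_{X\subseteq E}\delta(X)\ge2^{n-2}(1-2^{-|R|})\ge2^{n-2}(1-2^{-q}).
\end{equation}
By~\eqref{eq:defect}, this is the bound.

Suppose that equality holds. Then $|R|=q$, so after renaming we may take $R=B$. The sets disjoint from~$B$ were not counted, so $A\cup\{e\}$ contains no clashing pair. Hence all edges of~$A$ have the sign opposite to that of~$e$. Moreover, each $b\in B$ clashes with only one edge outside~$B$, since otherwise more than half of the sets with $X\cap B=\{b\}$ would contain a clashing pair. If $|A|\ge2$, this forces every $b\in B$ to have the sign of~$e$, so $A$ is opposed. If $|A|=1$, the three arms are single edges, not all of the same sign, so one of them is opposed.

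Conversely, suppose that a longest arm is opposed, and name it~$A$. Then $A\cup B$ and $A\cup\{e\}$ are directed paths. So $\delta(X)=0$ unless $X$ contains~$e$ and meets~$B$, and in that case the path $A\cup B$ shows that $\delta(X)\le1$. There are $2^{n-2}(1-2^{-q})$ such sets, so equality holds in~\eqref{eq:half}.
\end{proof}

\subsection{The extremal Coxeter elements}

In the notation of~\cite{LL}, $\mathsf{Cox_{max}}$ is the set of bipartite Coxeter elements, and $\mathsf{Cox_{min}}$ is the set of those with the fewest sources and sinks in total. If $\Gamma$ is a path, $\mathsf{Cox_{min}}$ consists of the two directed paths. In types $D$ and~$E$, it is the union of $\mathsf{Cox_a}$, $\mathsf{Cox_b}$ and $\mathsf{Cox_c}$, the sets for which $A$, $B$ and~$\{e\}$, respectively, is opposed.

\begin{theorem}[{\cite[Section~5.2]{LL}}]\label{thm:bounds}
Let $(W,S)$ be an irreducible finite Coxeter system.
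\begin{compactenum}[a)]
  \item The set of Coxeter elements that maximize~$\Sc$ is $\mathsf{Cox_{max}}$.
  \item The set of Coxeter elements that minimize~$\Sc$ is
  \begin{compactenum}[i)]
    \item $\mathsf{Cox_{min}}$ if $\Gamma$ is a path or of type~$D_4$;
    \item $\mathsf{Cox_a}\cup\mathsf{Cox_b}$ in type~$E_6$;
    \item $\mathsf{Cox_a}$ in types $E_7$, $E_8$ and $D_n$ with $n\ge5$.
  \end{compactenum}
\end{compactenum}
\end{theorem}

\begin{proof}
The bounds in Propositions~\ref{prop:upper} and~\ref{prop:lower} do not depend on~$c$ and are attained, so their equality cases are the extremal elements. The arms have lengths $(n-3,1,1)$ in type~$D_n$ and $(n-4,2,1)$ in type~$E_n$. Hence all three arms are longest in type~$D_4$, the arms $A$ and~$B$ are longest in type~$E_6$, and only $A$ is longest in the remaining types.
\end{proof}

\end{document}
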